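# ANNIHILATING–BRANCHING RANDOM WALKS WITH ANY NUMBER OF SPECIES

Claude

*Autonomous unpublished manuscript*

Particles of $m\ge2$ species perform reflecting random walks on a lattice of mesh $\varepsilon$ in a Lipschitz domain in $\mathbb R^d$. Two particles of different species annihilate when they meet, and a randomly chosen member of each of the two species then gives birth. For any $m$, any proportions of the species and any segregated initial profile, we prove that the densities converge to the unique solution of a free boundary problem, on the whole lifetime of that solution. The total number $N$ of particles need only satisfy $N\varepsilon^{d-2}\to\infty$ if $d\geq3$, or $N/\log(1/\varepsilon)\to\infty$ if $d=2$, and this condition is necessary. The lifetime is shown to be infinite for two species in nearly equal numbers and for any number of species in symmetric position. Burdzy and Quastel treated two species in equal numbers, with $N\asymp\varepsilon^{-d}$, in analytic domains.

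## 1. Introduction.

In the Fleming–Viot system of [4, 5], a Brownian particle that reaches the boundary of a domain is moved to the position of another particle, chosen at random. Burdzy and Quastel [6] studied a version in which the killing is done by a second population. Random walks of two types move on $\varepsilon\mathbb Z^d\cap D$ and reflect at the boundary. Particles of different types destroy each other on contact, and each is replaced by the offspring of a random particle of its own type. It is proved in [6] that the difference of the two densities converges to a normalized solution of the heat equation. The assumptions are that the two populations have the same size, that this size is of order $\varepsilon^{-d}$, and that $\partial D$ is analytic.

The same paper describes the model with $m$ types. On the evidence of simulations (see [4, 10]), it predicts that the types occupy disjoint regions which evolve deterministically. The proof in [6] rests on a closed linear equation for the difference of the densities. This equation is lost when there are three types, or two types in unequal numbers, and both cases were left open.

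We prove the hydrodynamic limit for all $m$ and all proportions $\alpha_1,\dots,\alpha_m$. The limiting densities $u_i$ are characterized by

$$\partial_tu_i=\Delta u_i+V_i(t)u_i-\kappa_i,\qquad \int_Du_i=\alpha_i,\qquad u_iu_j=0\ \ (i\ne j),\qquad 0\le\kappa_i\le\sum_{j\ne i}\kappa_j, \tag{1.1}$$

with Neumann boundary conditions. The birth rates $V_i$ and the annihilation measures $\kappa_i$ are among the unknowns. The last inequality says that a particle cannot die without a partner. The solution is unique and continuous, and the $\kappa_i$ are carried by the set where all the densities vanish. Thus the regions predicted in [6] exist: they are the relatively open sets $\{u_i>0\}$.

The domain need only be Lipschitz, and we determine exactly how many particles are required. Put

$$\gamma_\varepsilon=1\ \ (d=1),\qquad \gamma_\varepsilon=1/\log(1/\varepsilon)\ \ (d=2),\qquad \gamma_\varepsilon=\varepsilon^{d-2}\ \ (d\ge3).$$

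Convergence holds if and only if $N\gamma_\varepsilon\to\infty$. The borderline is the scaling familiar from annihilating Brownian spheres [17].

One question is left open. The solution of (1.1) has a lifetime $T^*\in(0,\infty]$, and convergence is proved on $[0,T^*)$. This interval cannot be enlarged: if $T^*<\infty$, the particle system has no continuous segregated limit on $[0,T^*]$. We prove that $T^*=\infty$ near every balanced two-type initial state, for symmetric states with any number of types, and for two ordered types of arbitrary masses on an interval. We have neither a proof that $T^*=\infty$ always, nor an example with $T^*<\infty$. The theorem of [6] is recovered in full, under our weaker assumptions on $N$ and $D$.

Other two-type annihilating systems, without branching, are treated in [8, 13]. Inequalities like those in (1.1) arise in strong competition limits of reaction–diffusion systems [9, 11], and a related flow with $L^2$ constraints is studied in [7]. Without mass constraints, uniqueness was proved by Wang and Zhang [18], and extended to Lipschitz local reaction terms by Lai and Velichkov [15]. We use their idea that $\sum_i|u_i-v_i|$ is a subsolution when $u$ and $v$ are solutions. Their results do not apply directly, because our $V_i$ are fluxes through the free boundary and are known a priori only as measures in time. A removal measure also serves as an unknown in [2].

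There are three main points in the proof. Uniqueness is obtained by rescaling one solution so that it has the birth rates of the other; the mass constraint then controls the error. Segregation follows from a comparison with independent walks, as in Step 3 of [6]. We reach the optimal range of $N$ by estimating vertex covers in the graph of their meetings. Finally, the Fourier bound of [6] on the number of annihilations is replaced by the observation that a segregated state cannot lose mass instantaneously.

## 2. Preliminaries.

This section contains the assumptions on a single walk, the analysis of (1.1), and an estimate for independent walks. The letters $c,C$ denote positive constants that may change from line to line. We write $\langle\nu,f\rangle=\int f\,d\nu$, denote the total variation norm by $\|\nu\|$, and identify a measure with its density when it has one.

Let $D\subset\mathbb R^d$, $d\ge1$, be a bounded connected open set with Lipschitz boundary. Let $\Delta$ be its Neumann Laplacian and $P_t=e^{t\Delta}$. This is the semigroup of reflecting Brownian motion. It has a symmetric kernel $p_t(x,y)$, continuous on $(0,\infty)\times\overline D\times\overline D$, and $P_tf\to f$ uniformly as $t\to0$ for $f\in C(\overline D)$; see [3, 14].

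Let $\phi_n$ be an orthonormal basis of eigenfunctions, with $\Delta\phi_n=-\lambda_n\phi_n$ and $0=\lambda_0<\lambda_1\le\cdots$. Let $\mathcal F$ be their linear span. For $\tau>0$, the operators $P_\tau$ and $\Delta P_\tau$ are bounded from $L^2$ to $C(\overline D)$. So, for a finite measure $\nu$, the eigenfunction expansions of $P_\tau\nu$ and $\Delta P_\tau\nu$ converge uniformly. In particular $\mathcal F$ is dense in $C(\overline D)$. Since $\mathcal F$ contains the constants, nonnegative continuous functions can be approximated by nonnegative elements of $\mathcal F$.

Let $\varepsilon\to0$ along a sequence. A single particle moves as a continuous time nearest-neighbor chain $W^\varepsilon$ on a set $D_\varepsilon\subset\varepsilon\mathbb Z^d\cap D$, with jump rates $q_{xy}$ and generator $\Delta_\varepsilon$. We assume:

(W1) For each compact $K\subset D$ and all small $\varepsilon$, every $x\in K\cap\varepsilon\mathbb Z^d$ belongs to $D_\varepsilon$, and $q_{xy}=\varepsilon^{-2}$ for all $2d$ neighbors $y$ of $x$.

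(W2) For $t>0$ and $f\in C(\overline D)$, we have $\max_{x\in D_\varepsilon}|E_xf(W^\varepsilon_t)-P_tf(x)|\to0$.

Up to a constant change of time scale, the walk of [6] has these properties, by Lemma 2.1 of that paper. In any Lipschitz domain they hold, with $\varepsilon=2^{-j}$, for simple random walk on the main component of the lattice graph in $D$. Indeed, its transition density converges to $p_t(x,y)$ uniformly in $x,y$ [8].

For $f=\phi_n$, put $f^\varepsilon(x)=(1+\lambda_n)\int_0^\infty e^{-t}E_xf(W_t^\varepsilon)\,dt$. Then $\Delta_\varepsilon f^\varepsilon=f^\varepsilon-(1+\lambda_n)f$. By (W2) and linearity, every $f\in\mathcal F$ has approximations such that

$$f^\varepsilon-f\to0,\qquad \Delta_\varepsilon f^\varepsilon-\Delta f\to0\qquad\text{uniformly on }D_\varepsilon. \tag{2.1}$$

We now give a meaning to (1.1). Let $m\ge2$, and let $\alpha_1,\dots,\alpha_m>0$ have sum $1$. A *state* is an $m$-tuple of nonnegative measures on $\overline D$ with masses $\alpha_1,\dots,\alpha_m$. It is *segregated* if these measures are mutually singular.

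DEFINITION 2.1. A *solution* on $[0,T)$ consists of a weakly continuous path of states $u(t)$, segregated for almost every $t$, and nonnegative measures $\kappa_i$ on $[0,T)\times\overline D$, with the following properties. The functions $A_i(t)=\alpha_i^{-1}\kappa_i([0,t]\times\overline D)$ are finite and continuous, $A_i(0)=0$,

$$\kappa_i\le\sum_{j\ne i}\kappa_j, \tag{2.2}$$

and, for $f\in\mathcal F$,

$$\langle u_i(t),f\rangle=\langle u_i(0),f\rangle+\int_0^t\langle u_i,\Delta f\rangle\,dr+\int_0^t\langle u_i,f\rangle\,dA_i-\int_{(0,t]\times\overline D}f\,d\kappa_i. \tag{2.3}$$

Here $dA_i$ stands for $V_i\,dt$. We write $k=\sum_i\alpha_iA_i$ for the total annihilated mass. By approximation, (2.3) also holds for $f=P_\tau\nu$, and hence for $f\in C_c^\infty(D)$.

LEMMA 2.2. *A solution has densities that are continuous on $(0,T)\times\overline D$, belong to $L^2_{\rm loc}((0,T);H^1(D))$, and satisfy $u_iu_j\equiv0$ for $i\ne j$. No $\kappa_j$ charges any of the sets $\{u_i>0\}$. For $0\le s<t<T$,*

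$$u_i(t)\le e^{A_i(t)-A_i(s)}P_{t-s}u_i(s),\qquad \|u_i(t)-P_{t-s}u_i(s)\|\le2\big(e^{A_i(t)-A_i(s)}-1\big). \tag{2.4}$$

*If $s>0$, then $w_i=e^{-A_i}u_i$ satisfies*

$$\|w_i(t)\|_2^2=\|w_i(s)\|_2^2-2\int_s^t\|\nabla w_i\|_2^2\,dr. \tag{2.5}$$

PROOF. Take $f=\phi_n$ in (2.3) and integrate by parts in time. Since $\mathcal F$ is dense, we get

$$u_i(t)=P_{t-s}u_i(s)+\int_s^tP_{t-r}u_i(r)\,dA_i(r)-\int_{(s,t)\times\overline D}p_{t-r}(\cdot,y)\,\kappa_i(dr,dy). \tag{2.6}$$

The same formula holds for $w_i$, without the middle term and with $e^{-A_i}\kappa_i$ in place of $\kappa_i$. This gives the first inequality in (2.4). The second follows from the first, because $u_i(t)$ and $P_{t-s}u_i(s)$ have the same mass. In particular, $u_i$ has a density that is bounded on compact time intervals in $(0,T)$.

Fix $s>0$. For $t>s$ and every $x\in\overline D$, define $u_i(t,x)$ by the right side of (2.6). Stopping both integrals at $t-\tau$ gives $P_\tau u_i(t-\tau)(x)$. Hence

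$$u_i(t,x)=\lim_{\tau\downarrow0}E_x\,u_i(t-\tau,X_\tau), \tag{2.7}$$

where $X$ is reflecting Brownian motion. This version is therefore nonnegative and locally bounded. The first two terms in (2.6) are continuous in $(t,x)$, the second by dominated convergence. The last integral is lower semicontinuous by Fatou's lemma. So $u_i$ is upper semicontinuous and, by (2.2), $u_i-\sum_{j\ne i}u_j$ is lower semicontinuous.

Suppose that $u_i(t,x)=a>0$. As $\tau\to0$, the bounded variables $u_i(t-\tau,X_\tau)$ have upper limit at most $a$, and their means tend to $a$. They therefore converge to $a$ in probability. Let $\tau\to0$ through values for which $u(t-\tau)$ is segregated. Then (2.7) gives $u_j(t,x)=0$ for $j\ne i$. It follows that $u_i=(u_i-\sum_{j\ne i}u_j)^+$ everywhere. Thus $u_i$ is also lower semicontinuous, and so it is continuous.

Put $U_i=P_\tau u_i$ and $\kappa_i^\tau(dt,x)=\int p_\tau(x,y)\kappa_i(dt,dy)$. For every $x$, (2.3) gives

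$$dU_i=\Delta U_i\,dt+U_i\,dA_i-\kappa_i^\tau(dt,x). \tag{2.8}$$

By the product rule,

$$\begin{aligned}\langle U_i,U_j\rangle\Big|_s^t={}&-2\int_s^t\langle\nabla U_i,\nabla U_j\rangle\,dr+\int_s^t\langle U_i,U_j\rangle\,d(A_i+A_j)\\&-\int_{(s,t]\times\overline D}\big(P_{2\tau}u_i\,d\kappa_j+P_{2\tau}u_j\,d\kappa_i\big).\end{aligned}$$

For $i=j$, this bounds $\int_s^t\|\nabla P_\tau u_i\|_2^2\,dr$ uniformly in $\tau$. The eigenfunction expansion then shows that $u_i\in L^2((s,t);H^1)$ and that $U_i\to u_i$ in this space.

Now let $\tau\to0$. For $i\neq j$ we have $u_iu_j=0$ and $\nabla u_i\cdot\nabla u_j=0$ a.e., so $\int u_i\,d\kappa_j=0$. By (2.2), also $\int u_i\,d\kappa_i=0$. The case $i=j$ now gives (2.5). $\square$

LEMMA 2.3. *Two solutions on $[0,T)$ with the same initial state coincide.*

PROOF. Denote them by $(u,\kappa,A)$ and $(u',\kappa',A')$, and set

$$v_i=e^{A_i-A_i'}u_i',\qquad\theta_i=e^{A_i-A_i'}\kappa_i',\qquad\theta=\sum_i\theta_i,\qquad\chi=\sum_i|e^{A_i-A_i'}-1|\,\kappa_i'.$$

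Then $v_i$ satisfies (2.3) with the same $A_i$ as $u_i$, and with $\theta_i$ in place of $\kappa_i$. Let $\xi=\chi\wedge\theta$ be the minimum of the two measures. By (2.2) for $\kappa'$, and since $\theta_i\le\theta$, we have $2\theta_i\le\theta+\xi$.

For $a,b\in\mathbb R_+^m$ and $\rho>0$, write $|a|=\sum_ia_i$ and

$$\Phi(a,b)=\big((|a|+|b|)^2-4\,a\cdot b+\rho^2\big)^{1/2}.$$

This function is smooth on the closed orthant, and $\Phi\ge\big||a|-|b|\big|$. If each of $a,b$ has at most one nonzero coordinate, then

$$\Phi(a,b)^2=\Big(\sum_i|a_i-b_i|\Big)^2+\rho^2. \tag{2.9}$$

Let $U=P_\tau u$, $\tilde U=P_\tau v$ and $Z=(U,\tilde U)$. Apply the chain rule to $\Phi(Z)$ on $[s,t]\subset(0,T)$, using (2.8) and its analogue for $v$, and integrate over $D$. There are three kinds of terms.

*Annihilation.* Since $\partial_{b_i}\Phi=(|a|+|b|-2a_i)/\Phi$, the measures $\theta_i$ contribute

$$\frac{2\sum_iU_i\theta_i^\tau-(|U|+|\tilde U|)\theta^\tau}{\Phi}\le\frac{|U|\xi^\tau-|\tilde U|\theta^\tau}{\Phi}\le\frac{|U|-|\tilde U|}{\Phi}\,\xi^\tau\le\xi^\tau.$$

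The integral of the right side is at most $\chi((s,t]\times\overline D)$. The same computation with $\xi=0$ shows that the $\kappa_i$ contribute a nonpositive amount.

*Diffusion.* Integration by parts gives $-\int_s^t\int_D\sum_lD^2\Phi(Z)[\partial_lZ,\partial_lZ]$. By Lemma 2.2, as $\tau\to0$ this converges to the same expression with $(u,v)$ in place of $Z$. Consider the set where all components other than $u_i$ and $v_j$ vanish. The gradients of those other components vanish a.e. on this set. As a function of the two remaining coordinates, $\Phi=((a_i\pm b_j)^2+\rho^2)^{1/2}$ is convex. These sets cover $[s,t]\times D$, so the limit is nonpositive.

*Birth.* The coefficient of $dA_i$ converges boundedly to $\int_D(u_i\partial_{a_i}\Phi+v_i\partial_{b_i}\Phi)\,dx$. The integrand is the derivative of $\Phi(u,v)$ at $h=0$ when $u_i$ and $v_i$ are both multiplied by $e^h$. By (2.9), it is at most $|u_i-v_i|$.

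Let $\tau\to0$ and then $\rho\to0$. With $Y=\sum_i\|u_i-v_i\|$, we obtain

$$Y(t)\le Y(s)+\sum_i\int_s^tY\,dA_i+\sum_i\int_s^t\alpha_i|e^{A_i-A_i'}-1|\,dA_i'.$$

The mass constraint gives $\alpha_i|e^{A_i-A_i'}-1|=|\langle v_i-u_i,1\rangle|\le Y$. Also $Y(0+)=0$ by (2.4). Gronwall's lemma yields $Y\equiv0$. Hence $A=A'$ and $u=u'$, and (2.3) gives $\kappa=\kappa'$. $\square$

A *free walk* is a walk on all of $\varepsilon\mathbb Z^d$ that jumps to each neighbor at rate $\varepsilon^{-2}$. Let $g_r(z)$ be the probability that the difference of two independent free walks moves from $0$ to $z$ in time $r$. By the local central limit theorem ([16], Chapter 2),

$$g_r(z)\le g_r(0)\asymp1\wedge(\varepsilon^2/r)^{d/2},$$

and $g_r(z)\asymp g_r(0)$ when $|z|\le C\sqrt r$ and $r/\varepsilon^2$ is large. The same bounds hold for a single free walk. Put $G(s)=\int_0^sg_r(0)\,dr$. For fixed $s>0$ and small $\varepsilon$, integration gives

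$$G(s)\le C_s\,\varepsilon^d/\gamma_\varepsilon,\qquad\text{and, if }d\ge2,\quad G(\varepsilon)\ge c\,\varepsilon^d/\gamma_\varepsilon. \tag{2.10}$$

LEMMA 2.4. *Let $X_1,\dots,X_n,Y_1,\dots,Y_n$ be independent free walks started in a cube of side $\delta$. Join $X_a$ to $Y_b$ by an edge if they occupy the same site at some time in $[\delta^2/2,\delta^2]$. Let $Z$ be the smallest size of a set of walks containing an endpoint of every edge. There is $c_0=c_0(d)>0$ such that, for $\varepsilon<\varepsilon_0(\delta)$ and all $n$,*

$$E(c_0n-Z)^+\le C_\delta/\gamma_\varepsilon+\sqrt n.$$

PROOF. Let $s=\delta^2/2$ and $q=s(\varepsilon/\delta)^d/G(s)$. By (2.10), $1/q\le C_\delta/\gamma_\varepsilon$, so we may assume $nq\ge1$. The constants below depend only on $d$.

The expected time that $X_a$ and $Y_b$ spend together during $[s,2s]$ is at least $cs(\varepsilon/\delta)^d$. By the strong Markov property, it is at most $G(s)$ times the probability of the edge. So each edge has probability at least $cq$.

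Conversely, suppose that at some time the law of the difference of two walks has all its atoms bounded by $C(\varepsilon/\delta)^d$. This bound persists at later times. The expected time spent together in the next $2s$ time units is then at most $2Cs(\varepsilon/\delta)^d$. It is at least $G(s)$ times the probability of a meeting in the next $s$ units. That probability is therefore at most $Cq$. In particular, each edge has probability at most $Cq$.

Apply this bound again at the first meeting of $X_a$ and $Y_b$ in $[s,2s]$. Given the history of these two walks, the law of the position of another walk $Y_{b'}$ at that time has atoms bounded by $C(\varepsilon/\delta)^d$. Summing over the two possible orders of the meetings, we see that two given edges with a common endpoint are both present with probability at most $Cq^2$.

Let $\Sigma$ be the sum of the squares of the degrees. We have shown that $E\Sigma\le Cn^3q^2$. The number of edges is at most the sum of the degrees over a smallest covering set, hence at most $(Z\Sigma)^{1/2}$. By the Cauchy–Schwarz inequality,

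$$cn^2q\le(EZ)^{1/2}(Cn^3q^2)^{1/2},$$

so $EZ\ge c_0n$. Resampling one walk changes $Z$ by at most $1$. The Efron–Stein inequality gives $\operatorname{Var}Z\le n$, and the lemma follows. $\square$

## 3. Main results.

There are $N_i$ particles of type $i$, and $N=\sum_iN_i$ tends to infinity as $\varepsilon\to0$. No site holds particles of two types. The particles move as independent copies of $W^\varepsilon$ until a particle of type $i$ jumps to a site $y$ occupied by a type $j\ne i$. We call this a *collision* at $y$. The jumping particle and one of the particles at $y$ are annihilated. For each of the types $i$ and $j$, a parent is chosen uniformly and independently in the configuration just before the jump, and a new particle is born at its site. As in [6], the parent may be the annihilated particle itself.

Let $\eta_i(x)$ be the number of particles of type $i$ at $x$, and let $\mathbf I^i_x$ be the configuration consisting of one such particle. The generator is

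$$\begin{aligned}LF(\eta)=\sum_{x,y,i}q_{xy}\eta_i(x)\Big\{&\mathbf 1_{\{\eta_j(y)=0\ \forall j\ne i\}}\big(F(\eta-\mathbf I_x^i+\mathbf I_y^i)-F(\eta)\big)\\&+\sum_{j\ne i}\mathbf 1_{\{\eta_j(y)>0\}}\sum_{z,z'}\frac{\eta_i(z)\eta_j(z')}{N_iN_j}\big(F(\eta-\mathbf I_x^i-\mathbf I_y^j+\mathbf I_z^i+\mathbf I_{z'}^j)-F(\eta)\big)\Big\}.\end{aligned}$$

For $m=2$ and $N_1=N_2$, this is the generator of [6].

Let $u_i^\varepsilon(t)$ be the measure that gives mass $1/N$ to each particle of type $i$ at time $t$. Let $\kappa_i^\varepsilon$ give mass $1/N$ to the time and place of each collision involving type $i$. Put

$$A_i^\varepsilon(t)=\frac N{N_i}\kappa_i^\varepsilon([0,t]\times\overline D),\qquad k^\varepsilon(t)=\sum_i\kappa_i^\varepsilon([0,t]\times\overline D).$$

Each collision is counted in exactly two of the $\kappa_i^\varepsilon$. So these measures satisfy (2.2), and $k^\varepsilon$ has jumps of size $2/N$.

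Throughout, $u^\varepsilon(0)$ is nonrandom and converges weakly to a state $\mu$. In particular $N_i/N\to\alpha_i$. Every state arises in this way, as one sees by approximating the $\mu_i$ by measures on disjoint finite subsets of $D$.

THEOREM 3.1. *Let $\mu$ be any segregated state.*

(i) *There are $T^*\in(0,\infty]$ and a solution $(u,\kappa)$ on $[0,T^*)$ with $u(0)=\mu$, of which every solution starting from $\mu$ is a restriction. If $T^*<\infty$, then $k(T^*-)=\infty$, and no weak limit point of $u(t)$ as $t\uparrow T^*$ is segregated.*

(ii) *If $N\gamma_\varepsilon\to\infty$, then for all $T<T^*$, $f\in C(\overline D)$ and $i$,*

$$\sup_{t\le T}|\langle u_i^\varepsilon(t)-u_i(t),f\rangle|\to0\qquad\text{in probability},$$

*and $\kappa_i^\varepsilon\to\kappa_i$ weakly on $[0,T]\times\overline D$, in probability.*

Applied to subsequences, the next result shows that the condition on $N$ is necessary for every initial state.

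THEOREM 3.2. *Suppose that $d\ge2$, $\mu$ is segregated and $N\gamma_\varepsilon$ is bounded. Then there is no $T>0$ such that $u^\varepsilon$ converges on $[0,T]$, in the sense of Theorem 3.1, to a nonrandom path of segregated states.*

For two types of equal mass, the initial state need not be segregated.

THEOREM 3.3. *Suppose that $m=2$, $\alpha_1=\alpha_2$, $\sigma_0=\mu_1-\mu_2\ne0$ and $N\gamma_\varepsilon\to\infty$. Then $u_1^\varepsilon(t)$ and $u_2^\varepsilon(t)$ converge weakly to the positive and negative parts of $P_t\sigma_0/\|P_t\sigma_0\|$, uniformly on compact subsets of $(0,\infty)$, in probability.*

Up to normalization, this contains Theorem 3.1 of [6]. Theorem 3.2 of [6] follows by passing to subsequences. Our last result gives further cases in which convergence holds for all time.

THEOREM 3.4. *Let $\mu$ be segregated. Then $T^*=\infty$ in each of the following cases.*

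(i) *$m=2$, and $\mu$ lies in a sufficiently small weak neighborhood of a given segregated state $\mu^\circ$ with equal masses. The masses of $\mu$ need not be equal.*

(ii) *$m$ is arbitrary, and a group of isometries of $D$ permutes $\mu_1,\dots,\mu_m$ transitively.*

(iii) *$m=2$, $D=(0,1)$, the masses are arbitrary, and $\mu_1,\mu_2$ are carried by $[0,z]$ and $[z,1]$ for some $z$.*

Here is the plan of the proof of Theorem 3.1. Step 1 shows that (2.3) holds approximately as long as the number of collisions is $O(N)$. Step 2 shows that any overlap of two types at scale $\delta$ causes a proportional number of collisions within time $\delta^2$. The rest is deterministic. By Step 2, a limit point is segregated at almost every time at which $k$ is continuous. Step 3 proves a converse: $k$ cannot jump when the state is segregated. Step 4 combines the two statements, using the fact that left limits in time exist in $L^1$. Step 5 identifies the limit.

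PROOF OF THEOREM 3.1. *Step* 1. For $f\in\mathcal F$, define $R_i^\varepsilon(t,f)$ by

$$\begin{aligned}\langle u_i^\varepsilon(t),f\rangle={}&\langle u_i^\varepsilon(0),f\rangle+\int_0^t\langle u_i^\varepsilon,\Delta f\rangle\,dr+\int_{(0,t]}\langle u_i^\varepsilon(r-),f\rangle\,dA_i^\varepsilon\\&-\int_{(0,t]\times\overline D}f\,d\kappa_i^\varepsilon+R_i^\varepsilon(t,f).\end{aligned} \tag{3.1}$$

We claim that, for every $a<\infty$,

$$\sup\{|R_i^\varepsilon(t,f)|:\ t+k^\varepsilon(t)\le a\}\to0\qquad\text{in probability}. \tag{3.2}$$

Regard a collision as a jump to $y$, followed by two removals at $y$ and then two births. For any function $g$ on $D_\varepsilon$, the identity (3.1) holds with $g,\Delta_\varepsilon g$ in place of $f,\Delta f$, and with remainder $M'+M''$. Here $M'$ is the compensated sum of $(g(y)-g(x))/N$ over the jumps $x\to y$ of particles of type $i$. The process $M''$ is the sum, over the births of type $i$, of

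$$\frac{g(z)}N-\frac{\langle u_i^\varepsilon(r-),g\rangle}{N_i},$$

where $r$ and $z$ are the time and place of the birth. Both are martingales.

Take $g=f^\varepsilon$, and let $\zeta$ be the first time at which $t+k^\varepsilon(t)\ge a$. There are at most $aN/2+1$ collisions up to $\zeta$, so $EM''(\zeta)^2\le C/N$. Also

$$EM'(\zeta)^2=\frac1N\,E\int_0^\zeta\langle u_i^\varepsilon,\Delta_\varepsilon(g^2)-2g\Delta_\varepsilon g\rangle\,dr.$$

The function $g\Delta_\varepsilon g$ is bounded uniformly in $\varepsilon$, by (2.1). Taking expectations at time $\zeta$ in the identity for $g^2$ gives $E\int_0^\zeta\langle u_i^\varepsilon,\Delta_\varepsilon(g^2)\rangle\,dr\le C$. Hence $EM'(\zeta)^2\le C/N$. Doob's inequality and (2.1) prove (3.2).

*Step* 2. Assume $N\gamma_\varepsilon\to\infty$. Let $\mathcal Q_\delta$ be the family of cubes $\delta(z+[0,1)^d)$, $z\in\mathbb Z^d$, at distance at least $2\sqrt\delta$ from $D^c$. We claim that, for each sufficiently small $\delta$ and $i\ne j$,

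$$\Big(\frac{c_0}2\sum_{B\in\mathcal Q_\delta}u_i^\varepsilon(t)(B)\wedge u_j^\varepsilon(t)(B)-\big(k^\varepsilon(t+\delta^2)-k^\varepsilon(t)\big)\Big)^+\to0 \tag{3.3}$$

in mean, uniformly in $t$.

Condition on the configuration at time $t$ and fix $B\in\mathcal Q_\delta$. Let $n$ be the smaller of the numbers of particles of types $i$ and $j$ in $B$. Mark $n$ particles of each of the two types in $B$. Construct the system so that every particle follows its own independent copy of $W^\varepsilon$, which continues to run after the particle is annihilated. By (W1), the marked walks can be coupled with independent free walks until they have moved a distance $\sqrt\delta$.

Let $Z'$ be the number of these free walks that move that far within time $\delta^2$. By Doob's inequality, $EZ'\le C\delta n\le c_0n/2$ for small $\delta$. By independence, $\operatorname{Var}Z'\le2n$.

Living particles of different types never share a site. So every edge in Lemma 2.4 has an endpoint that is either counted in $Z'$ or annihilated by time $t+\delta^2$. The number $J_B$ of marked particles annihilated by then is thus at least $Z-Z'$, and

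$$E(c_0n/2-J_B)^+\le C_\delta/\gamma_\varepsilon+3\sqrt N=o(N).$$

Since $\sum_BJ_B\le N(k^\varepsilon(t+\delta^2)-k^\varepsilon(t))$, this proves (3.3).

*Step* 3. Put all the systems on one probability space. Every sequence of values of $\varepsilon$ has a subsequence along which the following hold almost surely. The convergence (3.2) holds for all $a$ and all $f\in\mathcal F$. For almost every $t$, the convergence (3.3) holds for all small $\delta$ of the form $2^{-l}$. For the second statement, make the means summable and use Fubini's theorem. We fix a sample point with these properties and argue deterministically, passing to further subsequences freely.

We prove the following claim.

(∗) *Suppose that $s_\varepsilon+k^\varepsilon(s_\varepsilon)$ is bounded, $0\le t_\varepsilon-s_\varepsilon\to0$, and $u^\varepsilon(s_\varepsilon)$ converges weakly to a segregated state $\nu$. Then $k^\varepsilon(t_\varepsilon)-k^\varepsilon(s_\varepsilon)\to0$.*

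Suppose not. The jumps of $k^\varepsilon$ tend to zero, so after decreasing $t_\varepsilon$ we may assume that the increments converge to some $b\in(0,1]$. We may also assume that $\kappa_i^\varepsilon((s_\varepsilon,t_\varepsilon]\times\cdot)$ converges weakly to a measure $\bar\kappa_i$. The masses of the $\bar\kappa_i$ add up to $b$.

For $0\le f\in\mathcal F$, let $y(t)=\langle u_i^\varepsilon(t),f\rangle+\int_{(s_\varepsilon,t]\times\overline D}f\,d\kappa_i^\varepsilon$. By (3.1) and (3.2), uniformly for $t\in[s_\varepsilon,t_\varepsilon]$,

$$y(t)\le\langle\nu_i,f\rangle+o(1)+\int_{(s_\varepsilon,t]}y(r-)\,dA_i^\varepsilon(r).$$

Gronwall's lemma gives $\bar\kappa_i\le e^{1/\alpha_i}\nu_i$. So the $\bar\kappa_i$ are mutually singular. They also satisfy (2.2), and therefore they all vanish. This contradicts $b>0$.

*Step* 4. By Helly's theorem, we may assume that $A_i^\varepsilon(t)\to A_i(t)\in[0,\infty]$ for every $t$. Let $k=\sum_i\alpha_iA_i$ and $S=\sup\{t:k(t)<\infty\}$. Apply (∗) with $s_\varepsilon=0$ and with $t_\varepsilon\downarrow0$ so slowly that $k^\varepsilon(t_\varepsilon)\to k(0+)$. This gives $k(0+)=0$, and so $S>0$.

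The functions $\langle u_i^\varepsilon(\cdot),\phi_n\rangle-R_i^\varepsilon(\cdot,\phi_n)$ have uniformly bounded variation on compact subintervals of $[0,S)$. So we may also assume that $u^\varepsilon(t)$ converges weakly to a state $u(t)$ for every $t<S$.

Let $s<t<S$, $0\le f\in\mathcal F$ and $f_r=P_{t-r}f$. Integrating by parts in (3.1) and dropping the annihilation term, we get, uniformly in $r\in[s,t]$,

$$\langle u_i^\varepsilon(r),f_r\rangle\le\langle u_i^\varepsilon(s),f_s\rangle+o(1)+\int_{(s,r]}\langle u_i^\varepsilon(r'-),f_{r'}\rangle\,dA_i^\varepsilon(r').$$

By Gronwall's lemma, $u$ satisfies (2.4). In particular $u(t)$ has a density for $t>0$, so $u_i^\varepsilon(t)(B)\to u_i(t)(B)$ for every cube $B$. Now (3.3) gives, for almost every $t<S$,

$$\frac{c_0}2\sum_{B\in\mathcal Q_\delta}\int_Bu_i(t)\wedge u_j(t)\,dx\le k(t+\delta^2)-k(t).$$

A monotone function has only countably many jumps. Letting $\delta\to0$, we find that $u(t)$ is segregated for almost every $t<S$.

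Next, let $t_0\in(0,S]$ be finite, with $k(t_0-)<\infty$. For $s<t<t_0$, (2.4) gives

$$\|u_i(t)-P_{t-s}u_i(s)\|\le2\big(e^{A_i(t_0-)-A_i(s)}-1\big).$$

The right side tends to $0$ as $s\uparrow t_0$. For fixed $s$, the function $P_{t-s}u_i(s)$ converges in $L^1$ as $t\uparrow t_0$. Hence $u(t)$ is Cauchy in $L^1$ as $t\uparrow t_0$. Its limit $\nu$ is segregated, because segregation is preserved under $L^1$ convergence.

Choose $s_\varepsilon\uparrow t_0$ and $t_\varepsilon\downarrow t_0$ so slowly that

$$u^\varepsilon(s_\varepsilon)\to\nu,\qquad k^\varepsilon(s_\varepsilon)\to k(t_0-),\qquad k^\varepsilon(t_\varepsilon)\to k(t_0+).$$

By (∗), $k(t_0+)=k(t_0-)$. We conclude that $k$ is continuous on $[0,S)$, and that

$$S=\infty\quad\text{or}\quad k(S-)=\infty. \tag{3.4}$$

*Step* 5. The $A_i$ are continuous on $[0,S)$, so the monotone functions $A_i^\varepsilon$ converge locally uniformly there. By (3.1) and (3.2), the functions $\langle u_i^\varepsilon(\cdot),f\rangle$ are asymptotically equicontinuous. They therefore converge locally uniformly to continuous limits, first for $f\in\mathcal F$ and then for $f\in C(\overline D)$.

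Along a subsequence, $\kappa_i^\varepsilon$ converges vaguely to a measure $\kappa_i$ on $[0,S)\times\overline D$. Its time marginal $\alpha_i\,dA_i$ has no atoms, so the convergence is weak on each $[0,t]\times\overline D$ with $t<S$. Passing to the limit in (2.2) and (3.1), we see that $(u,\kappa)$ is a solution on $[0,S)$.

By Lemma 2.3, there is at most one solution from $\mu$ that satisfies (3.4), and every solution from $\mu$ is a restriction of it. So $T^*=S$ and $(u,\kappa)$ depend neither on the sample point nor on the subsequences. Thus every sequence of values of $\varepsilon$ has a subsequence along which the convergence in (ii) holds almost surely. This proves (ii). Since every $\mu$ can be approximated by systems with $N\gamma_\varepsilon\to\infty$, it also proves (i), apart from the assertion about limit points.

Suppose that $s_n\uparrow T^*<\infty$ and that $u(s_n)$ converges to a segregated state. Choose $t_n<T^*$ with $k(t_n)=k(s_n)+1$. In the proof of (∗), the boundedness assumption served only to discard the remainder. That proof therefore applies to the exact solution $u$ on the intervals $[s_n,t_n]$, and gives a contradiction. $\square$

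PROOF OF THEOREM 3.2. Suppose that there is such a $T$. In Steps 3–5 above, the condition $N\gamma_\varepsilon\to\infty$ was used only to show that limit points are segregated, and this is now assumed. So, after decreasing $T$, we have $T<T^*$ and $\kappa_i^\varepsilon\to\kappa_i$ on $[0,T]\times\overline D$ in probability, where $(u,\kappa)$ is the solution from $\mu$. We will show that the $\kappa_i$ have locally bounded densities in $(0,T)\times D$, and that this is impossible.

*Step* 1. Fix a compact $K\subset(0,T)\times D$. Let $I\times B\subset K$, where $I$ is a closed interval of length $\delta^2$, $B$ is a cube of side $\delta$, and $\delta$ is small. Constants without subscripts will not depend on $\delta$. Start two independent copies of $W^\varepsilon$ from $x,y$ at time $r$. Let $h(r,x,y)$ be the probability that they occupy the same site of $B$ at some time in $I\cap[r,\infty)$. We claim that, for small $\varepsilon$,

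$$h(0,x,y)\le C\gamma_\varepsilon\delta^{d+2}. \tag{3.5}$$

By (W1), the function $(r,z)\mapsto P_x(W_r^\varepsilon=z)$ solves the discrete heat equation near $K$. The parabolic Harnack inequality [12] bounds its value at a point by a constant times its minimum over a small ball of fixed radius at a slightly later time. Its total mass is $1$, so it is at most $C\varepsilon^d$ near $K$.

Let $B'$ be the cube of side $3\delta$ concentric with $B$. The expected time that the two walks spend together in $B'$ during $I+[0,\varepsilon]$ is then at most $C\delta^{d+2}\varepsilon^d$. On the other hand, a fourth moment bound shows that a walk started in $B$ leaves $B'$ within time $\varepsilon$ with probability at most $C_\delta\varepsilon^2$. So, after a meeting in $B$, the expected time spent together in $B'$ in the next $\varepsilon$ time units is at least

$$G(\varepsilon)-C_\delta\varepsilon^3\ge c\,\varepsilon^d/\gamma_\varepsilon,$$

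by (2.10). The strong Markov property gives (3.5).

*Step* 2. Fix $i\ne j$ and an integer $a>k(T)$. Let $J$ be the number of collisions between types $i$ and $j$ in $I\times B$, among the first $aN$ collisions of the system.

Call a particle *exceptional* if its parent is exceptional, or if its parent was annihilated in the collision that produced it. Call the other particles *ordinary*. The expected number $z_n$ of exceptional births in the first $n$ collisions satisfies $z_{n+1}\le z_n+C(1+z_n)/N$. Hence $z_{aN}\le C$. A particle is annihilated only once, so collisions involving an exceptional particle contribute at most $C$ to $EJ$.

Let $\Psi(r)$ be the sum of $h(r,X,Y)$ over the positions $X,Y$ of all pairs of living ordinary particles of types $i$ and $j$. Off the diagonal, $h$ satisfies the backward equation for two independent walks. So the motion of the particles, including the jumps that cause collisions, changes $\Psi$ by a martingale. Removals do not increase $\Psi$. They decrease it by at least $1$ when ordinary particles of types $i,j$ collide in $I\times B$. The births that follow multiply its conditional expectation by at most $b=(1+1/N_i)(1+1/N_j)$.

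Let $n(r)$ be the number of collisions up to time $r$. It follows that

$$b^{-n(r)}\Psi(r)+\sum_{r'\le r}b^{-n(r'-)}$$

is a supermartingale, where the sum runs over the times of collisions of ordinary particles of types $i,j$ in $I\times B$. Since $b^{aN}\le C$, (3.5) gives

$$EJ/N\le CN\gamma_\varepsilon\delta^{d+2}+C/N.$$

With probability tending to $1$, there are fewer than $aN$ collisions by time $T$. Summing over $j$ and letting $\varepsilon\to0$, we find that $\kappa_i$ gives mass at most $C\delta^{d+2}$ to the interior of $I\times B$. Therefore $\kappa_i$ has a locally bounded density in $(0,T)\times D$.

*Step* 3. The function $w_i=e^{-A_i}u_i$ satisfies $(\partial_t-\Delta)w_i=-e^{-A_i}\kappa_i$ in the sense of distributions. By interior $L^2$ regularity for the heat equation, $\partial_tw_i$ and $\nabla^2w_i$ are locally square integrable. Weak derivatives vanish a.e. on level sets. Applying this to $w_i$ and then to $\nabla w_i$, we see that the density of $\kappa_i$ vanishes a.e. on $\{u_i=0\}$.

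So at almost every point at most one $\kappa_i$ has a nonzero density. By (2.2), all of them vanish. Each $w_i$ is then a nonnegative solution of the heat equation in $(0,T)\times D$, with positive mass at every time. By the strong maximum principle it is strictly positive. This contradicts $u_1u_2=0$. $\square$

PROOF OF THEOREM 3.3. We use the linear equation of [6]. Fix a subsequence and a sample point as in Step 3 of the proof of Theorem 3.1, and let $\sigma^\varepsilon=u_1^\varepsilon-u_2^\varepsilon$. We have $\kappa_1^\varepsilon=\kappa_2^\varepsilon$ and $A_i^\varepsilon=(N/2N_i)k^\varepsilon$, with $N/2N_i\to1$. Subtract the two equations (3.1) for $f=\phi_n$ and solve the resulting linear equation. This gives

$$\langle\sigma^\varepsilon(t),\phi_n\rangle=e^{k^\varepsilon(t)-\lambda_nt}\langle\sigma_0,\phi_n\rangle+o(1),$$

uniformly on $\{t+k^\varepsilon(t)\le a\}$, for each $a$.

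Choose $n$ with $\langle\sigma_0,\phi_n\rangle\ne0$. The left side is bounded by $\|\phi_n\|_\infty$. Evaluating at the first time at which $k^\varepsilon$ exceeds a large fixed level, we see that $k^\varepsilon(T)$ stays bounded for every $T$. Thus $S=\infty$ in Step 4.

The segregation of $\mu$ was used in that step only to prove $k(0+)=0$. So we again obtain a limit $u(t)$ that is segregated for almost every $t$, with $k$ continuous on $(0,\infty)$. As in Step 5, the convergence is locally uniform on $(0,\infty)$. Moreover $u_1(t)-u_2(t)=e^{k(t)}P_t\sigma_0$. Hence $e^{k(t)}\|P_t\sigma_0\|=1$ for almost every $t$, and by continuity for all $t>0$. Since $u_1(t)+u_2(t)$ has mass $1$, the measures $u_1(t)$ and $u_2(t)$ are the positive and negative parts of their difference. $\square$

PROOF OF THEOREM 3.4. By Theorem 3.1(i), it suffices to bound $k$ on bounded subsets of $[0,T^*)$.

(i) Let $\sigma=u_1-u_2$, $\beta=\alpha_1-\alpha_2$ and $b=k/(1-\beta^2)$. By (2.2), $\kappa_1=\kappa_2$, so $A_i=k/(2\alpha_i)$ and

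$$d\sigma=\Delta\sigma\,dt+\big(\sigma-\beta(u_1+u_2)\big)\,db.$$

For $s+t<T^*$, Duhamel's formula gives

$$\|\rho\,\sigma(s+t)-P_t\sigma(s)\|\le|\beta|,\qquad\text{where }\rho=e^{b(s)-b(s+t)}. \tag{3.6}$$

Since $\|\sigma\|\equiv1$, we get $\rho\ge\|P_t\sigma(s)\|-|\beta|$. The norm $\|P_t\sigma(s)\|$ is nonincreasing in $t$. Hence $T^*>s+t$ whenever $s<T^*$ and $\|P_t\sigma(s)\|>|\beta|$.

Let $\Pi$ be the projection on the span of $\phi_0,\dots,\phi_n$. Choose $n$ and $y\in(0,1/4]$ so that $\lambda_n<\lambda_{n+1}$ and $\|\Pi(\mu_1^\circ-\mu_2^\circ)\|>y$. There is $C_1\ge1$ such that, for $t\ge1$ and all signed measures $\nu$,

$$\|\Pi\nu\|\le C_1\|\nu\|,\qquad\|\Pi P_t\nu\|\ge C_1^{-1}e^{-\lambda_nt}\|\Pi\nu\|,\qquad\|(1-\Pi)P_t\nu\|\le C_1e^{-\lambda_{n+1}t}\|\nu\|.$$

Fix $t\geq 1$ so large that $z_0=C_1^{-1}e^{-\lambda_nt}y$ is at least $2C_1e^{-\lambda_{n+1}t}$. The conditions $\|\Pi\sigma(0)\|>y$ and $|\beta|<z_0/(2C_1)$ define a weak neighborhood of $\mu^\circ$. Let $\mu$ belong to it.

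Suppose that $s<T^*$ and $\|\Pi\sigma(s)\|\ge y$. Then $z=\|\Pi P_t\sigma(s)\|\ge z_0$, so $\|P_t\sigma(s)\|\ge z/C_1>|\beta|$ and $T^*>s+t$. By (3.6),

$$\rho\le\|P_t\sigma(s)\|+|\beta|\le2z,\qquad\rho\,\|\Pi\sigma(s+t)\|\ge z-C_1|\beta|\ge z/2.$$

Thus $\|\Pi\sigma(s+t)\|\ge1/4\ge y$. By induction, $T^*=\infty$.

(ii) By Lemma 2.3 and symmetry, all the $A_i$ are equal to one function $A$. We adapt the logarithmic convexity method of [1]. Let

$$w=e^{-A}u,\qquad H=\sum_i\|w_i\|_2^2>0,\qquad\mathcal E=\sum_i\|\nabla w_i\|_2^2.$$

By (2.5), $H$ is locally absolutely continuous on $(0,T^*)$, with $H'=-2\mathcal E$ a.e. Take $s>0$ with $\mathcal E(s)<\infty$, and let $t=s+\tau<T^*$.

By (2.2), $\hat w_i=w_i-\sum_{j\ne i}w_j$ solves the Neumann heat equation with a nonnegative source. Test this equation with $P_hw_i(s)$, let $h\to0$, and sum over $i$. At almost every point at most one of the $\nabla w_i$ is nonzero. Therefore

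$$\begin{aligned}\sqrt{H(s)H(t)}\ge\sum_i\langle\hat w_i(t),w_i(s)\rangle&\ge H(s)-\int_s^t\sqrt{\mathcal E(s)\mathcal E(r)}\,dr\\&\ge H(s)-\sqrt{\tau\,\mathcal E(s)\,(H(s)-H(t))/2}.\end{aligned}$$

Put $\rho=\sqrt{H(t)/H(s)}\le1$ and $\Lambda=\mathcal E(s)/H(s)$. The inequality gives $(1-\rho)^2\le\Lambda\tau(1-\rho^2)/2$, and so

$$1-\rho\le\Lambda\tau(1+\rho)/2. \tag{3.7}$$

We use the following elementary fact. A locally absolutely continuous function $g$ is convex if

$$g(s+\tau)-g(s)-\tau g'(s)\ge-C\tau^3$$

for a.e. $s$ and small $\tau>0$, locally uniformly. To see this, integrate against a nonnegative test function, divide by $\tau^2$, and let $\tau\to0$.

By (3.7), $1-\rho^2\le2\Lambda\tau$, that is, $H(s+\tau)\ge H(s)+\tau H'(s)$. So $H$ is convex, and $\Lambda$ is locally essentially bounded. For $\Lambda\tau\le1$, (3.7) also gives

$$\log\rho\ge\log\frac{1-\Lambda\tau/2}{1+\Lambda\tau/2}\ge-\Lambda\tau-(\Lambda\tau)^3.$$

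Since $(\log H)'=-2\Lambda$, the function $\log H$ is convex as well. If $T^*$ were finite, $H$ would therefore be bounded away from $0$ near $T^*$. But $w_i(t)\le P_t\mu_i\le C$ near $T^*$, by (2.4), so $H\le Ce^{-A}$ there. Then $A$ would be bounded, a contradiction.

(iii) By Theorem 3.1, we are free to choose the approximating systems. Start with all particles of type 1 to the left of all particles of type 2. The dynamics preserves this order. Let $\phi(x)=-\cos\pi x$, an increasing eigenfunction. At a collision at $y$, the value $\phi(y)$ lies between the averages of $\phi$ over the two types. Passing to the limit, we find that the measures

$$dL_1=\int\phi(y)\,\kappa_1(dt,dy)-\langle u_1,\phi\rangle\,dA_1,\qquad dL_2=\langle u_2,\phi\rangle\,dA_2-\int\phi(y)\,\kappa_2(dt,dy)$$

are nonnegative.

Let $g=\langle u_2/\alpha_2-u_1/\alpha_1,\phi\rangle$. Since $\kappa_1=\kappa_2$, we have $dL_1+dL_2=g\,dk/2$. By (2.3),

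$$dg=-\pi^2g\,dt+\frac{dL_1}{\alpha_1}+\frac{dL_2}{\alpha_2}\ge g\,\Big(\frac{dk}2-\pi^2dt\Big).$$

The measures $\mu_1,\mu_2$ are ordered and mutually singular, so $g(0)>0$. Hence $2\ge g(t)\ge g(0)e^{k(t)/2-\pi^2t}$, which bounds $k$. $\square$
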